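\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\rho}{\varrho}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Markovian lifts by comparison and time change]{Markovian lifts of
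affine Volterra processes: a proof by comparison and time change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Cuchiero and
Teichmann for Markovian lifts of affine Volterra processes with jumps. One
deterministic comparison theorem produces the process when applied to a L\'evy
path, and solves the Riccati equation when applied to the Laplace exponent. Two
claims of the original statement, that the lift stays in the given Banach space
and that it has left continuous versions, are false in general. We give
counterexamples and corrected versions, and prove all other claims under the
original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Rough volatility modeling has drawn much attention to nonnegative solutions of
the stochastic Volterra equation
\begin{equation}\label{eq:V}
V_t=h(t)+\int_0^tK(t-s)\,dX_s
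\end{equation}
with a driver of the form
\begin{equation}\label{eq:X}
X_t=\int_0^t\beta V_s\,ds+\int_0^t\sigma\sqrt{V_s}\,dB_s
+\int_0^t\!\!\int\xi\,\big(\mu^X(d\xi,ds)-V_s\,m(d\xi)\,ds\big).
\end{equation}
Here $\beta,\sigma\in\R$, $B$ is a Brownian motion, $\mu^X$ is the jump measure
of $X$, and $m$ is a measure on $(0,\infty)$ with
$c:=\sigma^2+\int\xi^2m(d\xi)<\infty$. Existence is usually obtained by
approximation, tightness and identification of the limit, and uniqueness from a
Riccati--Volterra equation, see \cite{ALP,ACLP,AJ,BLP}. Nonnegativity comes from
monotonicity of the resolvent of the first kind, or, for smooth kernels, from a
splitting scheme \cite{AS}.

Cuchiero and Teichmann \cite{CT} need neither smooth kernels nor such
resolvents. They write $K(t)=\la g,\cS_t^*\nu\ra$ for a semigroup $\cS^*$ with
generator $\cA^*$ on a dual Banach space $Y^*$. Their main result
\cite[Theorem 4.17]{CT} solves the lifted equation
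\begin{equation}\label{eq:SPDE}
d\lambda_t=\cA^*\lambda_t\,dt+\nu\,dX_t,\qquad V_t=\la g,\lambda_t\ra,
\end{equation}
on a cone $\cE\subset Y^*$. The proof takes three successive limits of
generalized Feller semigroups and then recovers $X$ from the last one.

The aim of this article is a direct proof, which needs no semigroup
approximation, no tightness and no complex Riccati equation. Let $L$ be the
L\'evy process with $\E[e^{zL_x}]=e^{x\cR(z)}$ for $\operatorname{Re}z\le0$,
where
\[
\cR(z)=\beta z+\tfrac12\sigma^2z^2+\int(e^{z\xi}-1-z\xi)\,m(d\xi).
\]
Put $\Lambda=\int_0^\cdot V_s\,ds$ and $H=\int_0^\cdot h(s)\,ds$, and look for
$X$ in the form $L\circ\Lambda$. The integrated version of \eqref{eq:V} and the
Riccati--Volterra equation then read
\[
\Lambda=H+K*L(\Lambda),\qquad \psi=k+K*\cR(\psi).
\]
Up to a sign, both are of the form $u=f+K*\ell(u)$ with $\ell$ upper
semicontinuous. The hypotheses of \cite{CT} give a comparison principle for
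Lipschitz $\ell$, so approximating $\ell$ from above yields a maximal solution.
For $\ell=L$, maximality makes $\Lambda_t$ a stopping time, which gives
existence. Any other solution lies below the maximal one and has the same mean,
which gives uniqueness. The maximal solution is upper semicontinuous in $h$ and
its mean is continuous in $h$, which gives the continuity required of a Feller
semigroup.

The theorem cannot be proved exactly as printed, because two of its claims are
false. Our results are the following.
\begin{itemize}
\item Under the hypotheses of \cite{CT} alone, we prove existence and uniqueness
in law for \eqref{eq:V} and for the weakly mild form of \eqref{eq:SPDE}, the cone
constraints, global solvability of the Riccati equations, and both transform
formulas.
\item The lift need not take values in $Y^*$ (Section \ref{sec:ex1}). We show
that the generalized Feller assertion holds \emph{if and only if} a second moment
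bound holds. In \cite{CT} this bound is derived from an It\^o-type estimate which
fails in general Banach spaces. We verify it for all Hilbert spaces and for
measure valued lifts of fractional kernels.
\item Left continuous (c\`ag) versions need not exist, even on a Hilbert space
(Section \ref{sec:ex2}). We construct them for kernels of bounded variation, for
pure jump drivers of finite activity, and for continuous drivers under a H\"older
condition on the kernel.
\end{itemize}

Several ideas are borrowed. For $K=1$ the time change is Lamperti's \cite{La},
and it is analyzed path by path in \cite{CPU,GT,Mc}. The integrated Volterra
equation is used in \cite{ACLP,AJ}. Closest to our setting is \cite{AAS}, where
it is written with a time changed Brownian motion and solved weakly for
completely monotone kernels. Positivity through resolvents goes back to
\cite{CN}, and the cone is that of \cite{CT}. Extremal solutions through
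Lipschitz envelopes are familiar from \cite{LS}. The exponential martingale in
Section \ref{sec:lift} is the one of \cite{ALP}. What we add is the pathwise
maximal solution of the Volterra time change equation, and its use for all parts
of the theorem.

The article is organized as follows. Section \ref{sec:not} lists the standard
facts we use. Section \ref{sec:comp} contains the comparison theorem, Section
\ref{sec:time} solves \eqref{eq:V}, and Section \ref{sec:lift} proves the main
theorem. Section \ref{sec:ex} treats examples and counterexamples.

\subsection{Notation and some standard facts}\label{sec:not}

Functions of time are extended by zero to negative times, and $*$ is
convolution. Let $\cC$ be the set of functions in $L^2_{\rm loc}(\R_+)$ that are
continuous on $(0,\infty)$. The convolution of two $L^2_{\rm loc}$ functions is
continuous on $\R_+$ and vanishes at $0$. Constants $C$ may depend on a time
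horizon $T$.

\emph{Volterra equations} (see \cite{GLS}). Let $K,f\in L^2_{\rm loc}$. Let
$\Gamma(s,x)$ be measurable, bounded at $x=0$, and Lipschitz in $x$ uniformly in
$s$. Then $u=f+K*\Gamma(\cdot,u)$ has a unique solution in $L^2_{\rm loc}$, given
by Picard iteration. Changing $f$ by at most $\varepsilon$ on $[0,T]$ changes $u$
by at most $C\varepsilon$ there. Gronwall's lemma says that
$0\le u\le b+\kappa*u$ on $[0,T]$, with $u,\kappa\in L^1$, $\kappa\ge0$ and a
constant $b\ge0$, implies $u\le C_\kappa b$ a.e.

For $w\in\R$ let $R^w\in L^2_{\rm loc}$ be the resolvent of $wK$. For
$f\in L^1_{\rm loc}$,
\[
f^w:=f-R^w*f\quad\text{is the unique solution of}\quad f^w+wK*f^w=f .
\]
It depends continuously on $w$, and $R^w=wK^w$ and $(f*\varphi)^w=f^w*\varphi$.

\emph{Semimartingales.} Filtrations satisfy the usual conditions. A \emph{clock}
is a continuous, nondecreasing, adapted process $\Lambda$ with $\Lambda_0=0$. A
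c\`adl\`ag adapted process $X$ with $X_0=0$ \emph{runs on} $\Lambda$ if
\begin{equation}\label{eq:clock}
\exp\big(i\theta X-\cR(i\theta)\Lambda\big)\ \text{ is a local martingale for
every }\theta\in\R .
\end{equation}
By \cite[Corollary II.2.48]{JS} this holds if and only if $X$ is a semimartingale
with untruncated characteristics
$(\beta\Lambda,\sigma^2\Lambda,m(d\xi)\,d\Lambda)$. Then $M:=X-\beta\Lambda$ is
a local martingale with predictable quadratic variation $c\Lambda$. For
$\Lambda=\int_0^\cdot V_s\,ds$ the condition is equivalent to \eqref{eq:X}, on an
extension of the probability space if necessary.

We use the stochastic Fubini theorem \cite[Theorem IV.65]{Pr}: for a finite
measure $\pi$, the integrals of $\varphi(q,s)$ against $\pi(dq)$ and $dX_s$
commute if $(\int\varphi(q,\cdot)^2\pi(dq))^{1/2}$ is $X$-integrable. Adapted
processes that are continuous in probability are taken in a predictable version.

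\emph{Generalized Feller semigroups.} Let $\cE\subset Y^*$ be weak-$*$-closed,
with the weak-$*$-topology, and let $\rho(\lambda)=1+\|\lambda\|^2$. The space
$\cB^\rho(\cE)$ is the closure of $C_b(\cE)$ in the norm
$\|f\|_\rho=\sup|f|/\rho$. A semigroup $(P_t)$ of positive bounded operators on
it is \emph{generalized Feller} if $\|P_t\|$ is bounded near $0$ and $P_tf\to f$
pointwise as $t\to0$. We need three general facts from \cite{DT}, see also
\cite[Section 2]{CMT}.
\begin{itemize}
\item A function lies in $\cB^\rho(\cE)$ if it is continuous on norm balls and
is $o(\rho)$ as $\rho\to\infty$.
\item The cylinder functions $\phi(\la y_1,\cdot\ra,\dots,\la y_d,\cdot\ra)$,
with $y_i\in Y$ and $\phi$ bounded and Lipschitz, are dense
(Stone--Weierstrass).
\item Generalized Feller semigroups are strongly continuous.
\end{itemize}

\section{A comparison theorem}\label{sec:comp}

Fix $K\in\cC$ and define
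\[
\cG=\{f\in L^2_{\rm loc}\,|\,f^w\ge0\text{ a.e.\ for all }w>0\}.
\]
This is a closed convex cone, stable under convolution with nonnegative
$L^1_{\rm loc}$ functions. In this section and the next we assume only that
$K\in\cG$, that is, $R^w\ge0$ for all $w>0$.

\begin{lemma}\label{lem:pos}
Let $f\in\cG$, let $a$ be bounded and measurable, and let $u=f+K*(au)$. Then
$u\ge0$ a.e. Moreover, for every $t\ge0$ the function
\[
\hat f(x)=f(t+x)+\int_0^tK(t+x-s)\,a(s)u(s)\,ds
\]
belongs to $\cG$.
\end{lemma}

\begin{proof}
Take $w>\sup|a|$. Adding $wK*u$ to both sides gives $u=f^w+K^w*((a+w)u)$. Hence
$u^-\le2wK^w*u^-$, and $u^-=0$ by Gronwall's lemma.

Now take any $w>0$ and redefine $a$ to be $-w$ on $(t,\infty)$. The new solution
$u$ is unchanged on $[0,t]$, and $u(t+\cdot)=\hat f-wK*u(t+\cdot)$. Thus
$\hat f^w=u(t+\cdot)\ge0$.
\end{proof}

Call $\ell:\R_+\to\R$ \emph{admissible} if it is c\`adl\`ag without negative
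jumps, $\ell(0)=0$, and $-C_0(1+x^2)\le\ell(x)\le C_0(1+x)$ for some $C_0$. For
integers $n\ge n_0>C_0$ put
\[
\ell_n(x)=\sup_{z\ge0}\big(\ell(z)-n|x-z|\big),\qquad x\in\R .
\]
The bracket is at most $C_0(1+|x|)-(n-C_0)|x-z|$. So $\ell_n$ is finite and
$n$-Lipschitz. It decreases to $\ell$ on $\R_+$, because $\ell$ is upper
semicontinuous.

\begin{theorem}\label{thm:comp}
Let $\ell$ be admissible, let $f\in\cG\cap\cC$, and let $u_n\in\cC$ solve
$u_n=f+K*\ell_n(u_n)$.
\begin{enumerate}
\item On $(0,\infty)$ the functions $u_n$ decrease to a nonnegative solution
$u=:\Phi(f,\ell)$ of
\begin{equation}\label{eq:det}
u=f+K*\ell(u),
\end{equation}
and $\ell_n(u_n)\to\ell(u)$ in $L^1_{\rm loc}$. Every nonnegative $L^2$ solution
of \eqref{eq:det} on an interval $[0,T]$ is at most $u$ a.e.\ there.
\item Let $f=1*h$ with $h\in\cG$. Then $u$ is continuous and nondecreasing with
$u(0)=0$. Whether $u(t)<x$ depends on $\ell$ only through its restriction to
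$[0,x]$.
\end{enumerate}
\end{theorem}

\begin{proof}
On any interval $[0,T]$ we have, for $v\in L^2$ and $b\in L^1$,
\begin{equation}\label{eq:comp}
v=\tilde f+K*b,\quad f-\tilde f\in\cG,\quad b\le\ell_n(v)
\quad\Longrightarrow\quad v\le u_n .
\end{equation}
Indeed, $\ell_n(u_n)-\ell_n(v)=a(u_n-v)$ with $|a|\le n$, so
\[
u_n-v=\big[f-\tilde f+K*(\ell_n(v)-b)\big]+K*\big(a(u_n-v)\big).
\]
Extend $a$ and $\ell_n(v)-b$ by zero beyond $T$. Then the square bracket lies in
$\cG$, and Lemma \ref{lem:pos} applies.

(i) Taking $v=\tilde f=b=0$ in \eqref{eq:comp} gives $u_n\ge0$. Taking
$\tilde f=f$ gives $u_{n+1}\le u_n$, and $v\le u_n$ for every nonnegative
solution $v$ of \eqref{eq:det}. Let $u=\lim u_n$. For $n\ge j$ we have
$\ell(u_n)\le\ell_n(u_n)\le\ell_j(u_n)$. Let $n\to\infty$, using right continuity
of $\ell$, and then $j\to\infty$. This shows that $\ell_n(u_n)\to\ell(u)$
pointwise. The convergence is dominated by $C(1+u_{n_0}^2)$. This function is
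integrable on $(0,t)$, also against $|K(t-\cdot)|$, because
$K,u_{n_0}\in\cC$. Hence \eqref{eq:det} holds at every $t>0$.

(ii) For $\delta>0$ apply \eqref{eq:comp} with $v=u_n(\cdot-\delta)$,
$\tilde f=f(\cdot-\delta)$ and $b=\ell_n(v)1_{[\delta,\infty)}$. This is allowed
since $f-\tilde f=h*1_{[0,\delta]}\in\cG$ and $\ell_n(0)\ge0$. So $u_n$, and
therefore $u$, is nondecreasing. Thus $\ell(u)$ is locally bounded, and
\eqref{eq:det} shows that $u$ is continuous with $u(0)=0$.

Finally let $\tilde\ell$ be admissible and equal to $\ell$ on $[0,x]$, and put
$\tilde u=\Phi(f,\tilde\ell)$. Suppose that $u(t)<x\le\tilde u(t)$, and let
$s\le t$ be the first time at which $\tilde u$ reaches $x$. On $[0,s]$ the
function $\tilde u$ solves \eqref{eq:det}. By (i),
$x=\tilde u(s)\le u(s)\le u(t)$, a contradiction.
\end{proof}

The value $\Phi(f,\ell)(t)$ is jointly measurable in $(f,\ell)$, since it is
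built from suprema over rational $z$, Picard iterations and limits.

\section{Volterra processes as time changed L\'evy processes}\label{sec:time}

An \emph{input} is an $\cF_0$-measurable random function $h\in\cG\cap C(\R_+)$
with $|h|_T^2:=\E[\sup_{t\le T}h(t)^2]<\infty$ for all $T$. We write $H=1*h$.
Random inputs are needed only for the Markov property. A \emph{solution} with
input $h$ is a pair $(X,V)$ such that $V\ge0$ is predictable with locally
integrable paths, $X$ runs on $\Lambda=\int_0^\cdot V_s\,ds$, and \eqref{eq:V}
holds a.s.\ for each $t$. By stochastic Fubini and integration by parts, every
solution satisfies
\begin{equation}\label{eq:int}
\Lambda=H+K*X .
\end{equation}
The next lemma gives the converse.

\begin{lemma}\label{lem:mom}
Let $h$ be an input and let $X$ run on a clock $\Lambda$ satisfying
\eqref{eq:int}. Then
\begin{equation}\label{eq:mean}
\E[\Lambda_t]=(\E H)^{-\beta}(t),
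\end{equation}
and $\Lambda=\int_0^\cdot V_s\,ds$ for a solution $(X,V)$. For deterministic
square integrable $\varphi$ with values in a Hilbert space,
\begin{equation}\label{eq:L2}
\E[\Lambda_T^2]\le C(1+|h|_T^2),\qquad
\E\Big\|\int_0^T\varphi\,dX\Big\|^2\le C(1+|h|_T^2)\int_0^T\|\varphi\|^2ds,
\end{equation}
where $C$ does not depend on $h$ or $\varphi$.
\end{lemma}

\begin{proof}
Let $T_n=\inf\{t\,|\,\Lambda_t\ge n\}$ and
$\phi_n(t)=\E[\Lambda_{t\wedge T_n}]$. By Doob's inequality,
\[
\E\sup_{s\le t\wedge T_n}|X_s|\le|\beta|\phi_n(t)+2\sqrt{c\,\phi_n(t)}
\le C(1+\phi_n(t)).
\]
So \eqref{eq:int} gives $\phi_n\le T|h|_T+C|K|*(1+\phi_n)$ on $[0,T]$, and
$\E[\Lambda_T]<\infty$ by Gronwall's lemma. Hence $M$ is a square integrable
martingale. Taking expectations in \eqref{eq:int} yields
$\E\Lambda=\E H+\beta K*\E\Lambda$, which is \eqref{eq:mean}.

In particular $\E\Lambda$ has the density $(\E h)^{-\beta}\le C|h|_T$ on
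$[0,T]$. Thus $\varphi\mapsto\int_0^T\varphi\,dX$ is bounded from $L^2[0,T]$ to
$L^1(\Omega)$, and the right side of \eqref{eq:V} defines an $L^1$-continuous
process $V$. By stochastic Fubini, $\int_0^\cdot V_s\,ds=H+K*X=\Lambda$. Since
$\Lambda$ is nondecreasing, $V_t\ge0$ a.s.\ for almost every $t$, and then for
every $t$ by $L^1$-continuity. Replacing $V$ by $V^+$ gives a solution.

By It\^o's isometry, $F_t=h(t)+\int_0^tK(t-s)\,dM_s$ satisfies
$\E[F_t^2]\le C(1+|h|_T^2)$ on $[0,T]$. Since $V=F+\beta K*V$, we have
\begin{equation}\label{eq:VF}
V=F-R^{-\beta}*F\quad\text{a.e.}
\end{equation}
Minkowski's inequality gives $\E[V_t^2]\le C(1+|h|_T^2)$ for a.e.\ $t\le T$. Now
\eqref{eq:L2} follows from $dX=\beta V\,dt+dM$, the Cauchy--Schwarz inequality
and It\^o's isometry.
\end{proof}

By the law of large numbers, almost every path of $L$ is admissible. For a
deterministic input $h$ we can therefore define
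\[
\Lambda^h=\Phi(H,L),\qquad X^h=L\circ\Lambda^h .
\]

\begin{proposition}\label{prop:sol}
\leavevmode
\begin{enumerate}
\item $X^h$ is the driver of a solution with input $h$.
\item For every solution $(X,V)$ with a possibly random input, the conditional
law of $X$ given $\cF_0$ is the law of $X^h$, evaluated at that input.
\item If deterministic inputs $h_j$ converge to $h$ locally uniformly, then
$\int_0^T\varphi\,dX^{h_j}\to\int_0^T\varphi\,dX^h$ in $L^1(\Omega)$ for every
$\varphi\in L^2[0,T]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $(\mathcal L_x)$ be the usual filtration of $L$. By Theorem
\ref{thm:comp}(ii),
\[
\{\Lambda^h_t<x\}=\{\Phi(H,L_{\cdot\wedge x})(t)<x\}\in\mathcal L_x .
\]
So each $\Lambda_t^h$ is a stopping time, and $\Lambda^h$ is a clock for
$\cF_t=\mathcal L_{\Lambda^h_t}$. Optional sampling of
$\exp(i\theta L_x-x\cR(i\theta))$ at the times $\Lambda^h_t\wedge n$ gives
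\eqref{eq:clock}. Equation \eqref{eq:int} holds by construction, so Lemma
\ref{lem:mom} applies.

(ii) Fix $T$. We first write $X$ as a time changed L\'evy process in the
classical way. Adjoin an independent copy $L'$ of $L$. In the correspondingly
enlarged filtration,
\[
\bar X_t=X_{t\wedge T}+L'_{(t-T)^+}\quad\text{runs on}\quad
\bar\Lambda_t=\Lambda_{t\wedge T}+(t-T)^+ .
\]
Put $\tau_x=\inf\{t\,|\,\bar\Lambda_t>x\}\le T+x$ and
$\tilde L_x=\bar X_{\tau_x}$. Apply Doob's inequality to
$\bar X-\beta\bar\Lambda$ between a rational time $q$ and
$\inf\{t\,|\,\bar\Lambda_t>\bar\Lambda_q\}$. It shows that $\bar X$ is constant
on every interval on which $\bar\Lambda$ is constant. Hence $\tilde L_0=0$ and
$\bar X=\tilde L\circ\bar\Lambda$. The local martingales \eqref{eq:clock} for
$\bar X$ are bounded on $[0,\tau_x]$. By optional sampling,
$\exp(i\theta\tilde L_x-x\cR(i\theta))$ is a martingale in the time changed
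filtration. So $\tilde L$ is a copy of $L$ that is independent of $\cF_0$.

On $[0,T]$, equation \eqref{eq:int} now reads
$\Lambda=H+K*\tilde L(\Lambda)$. By maximality, $\Lambda\le\Phi(H,\tilde L)$
there. By \eqref{eq:mean}, part (i) and independence, both sides have mean
$(\E H)^{-\beta}$. Hence they are equal, and
$X=\tilde L\circ\Phi(H,\tilde L)$ on $[0,T]$.

(iii) Each $u_n(t)$ in Theorem \ref{thm:comp} is continuous in $H$, so
$\limsup_j\Lambda^{h_j}_t\le\Lambda^h_t$ pathwise. The differences
$D_j=\Lambda_t^{h_j}-\Lambda_t^h$ are bounded in $L^2$ by \eqref{eq:L2}, so
$\E[D_j^+]\to0$. Also $\E[D_j]\to0$ by \eqref{eq:mean}. Therefore
$\E|D_j|\to0$. Since both clocks consist of stopping times of $L$,
\[
\E|X^{h_j}_t-X^h_t|\le|\beta|\,\E|D_j|+(c\,\E|D_j|)^{1/2}\to0 .
\]
This proves the claim for step functions, and \eqref{eq:L2} extends it to all
$\varphi$.
\end{proof}

\begin{remark}
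The proof shows that the solution is a function of $L$. This does not conflict
with the recent preprints \cite{Hu,Ne}, which show that for the rough Heston
model it is not determined by the Brownian motion $B$ in \eqref{eq:X}.
\end{remark}

\section{The Markovian lift}\label{sec:lift}

The following hypotheses are contained in
\cite[Assumptions 4.2, 4.5 and 4.9]{CT}. No separability is assumed.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item $Z\subset Y$ are continuously embedded Banach spaces with
$Y^*\subset Z^*$. On both duals, $\cS^*$ is a strongly continuous semigroup of
weak-$*$-continuous operators.
\item We are given $g\in Y$ and $\nu\in Z^*$ such that
$\nu_t:=\cS_t^*\nu\in Y^*$ and $\int_0^t\|\nu_s\|_{Y^*}^2ds<\infty$ for all
$t>0$.
\item With $K(t)=\la g,\nu_t\ra$ and $h_\lambda(t)=\la g,\cS^*_t\lambda\ra$, the
cone
\[
\cE=\{\lambda\in Y^*\,|\,h_\lambda-R^w*h_\lambda\ge0\text{ for all }w>0\}
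=\{\lambda\in Y^*\,|\,h_\lambda\in\cG\}
\]
contains $\nu_t$ for every $t>0$.
\end{enumerate}
\end{assumption}

The preadjoint semigroup $\cS$ on $Y$ is weakly continuous, hence strongly
continuous \cite[Theorem I.5.8]{EN}. Let $\cA$ be its generator and put
$\cD=Z\cap\operatorname{dom}(\cA)$, which contains the set called $\cD$ in
\cite{CT}. For $y\in Y$ let $k_y(t)=\la y,\nu_t\ra$. Then $k_y\in\cC$ and
$K=k_g$. For $y\in Z$ we have $k_y(0+)=\la y,\nu\ra$, and hence
\begin{equation}\label{eq:kD}
k_y(t)=\la y,\nu\ra+\int_0^tk_{\cA y}(s)\,ds,\qquad y\in\cD .
\end{equation}
For $y\notin Z$ we define $\la y,\nu\ra:=k_y(0+)$ whenever this limit exists.

Since $K(\varepsilon+\cdot)=h_{\nu_\varepsilon}\in\cG$ and $\cG$ is closed, we
have $K\in\cG$, so the previous sections apply. Let
$\cE_*=\{y\in Y\,|\,\la y,\lambda\ra\le0\text{ for all }\lambda\in\cE\}$. The
vectors $y_{w,x}=\int_0^xR^w(x-s)\cS_sg\,ds-\cS_xg$ satisfy
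$\la y_{w,x},\lambda\ra=-h_\lambda^w(x)$. So they lie in $\cE_*$, in particular
$-g\in\cE_*$, and by continuity
\begin{equation}\label{eq:count}
\cE=\{\lambda\in Y^*\,|\,\la y_{w,x},\lambda\ra\le0\text{ for all rational }
w>0,\ x\ge0\}.
\end{equation}

The Riccati equation is our second application of Theorem \ref{thm:comp}.

\begin{proposition}\label{prop:ric}
For every $y\in\cE_*$ there is a nonpositive $\psi\in L^2_{\rm loc}$ with
\begin{equation}\label{eq:psi}
\psi_t=k_y(t)+\int_0^tK(t-s)\cR(\psi_s)\,ds,\qquad t>0,
\end{equation}
and it is unique. The curve
\begin{equation}\label{eq:yt}
y_t=\cS_ty+\int_0^t\cS_{t-s}g\,\cR(\psi_s)\,ds
\end{equation}
stays in $\cE_*$ and satisfies $\la y_t,\nu\ra=\psi_t$ for $t>0$. It is thus a
global mild solution of
\begin{equation}\label{eq:ric}
\partial_ty_t=\cA y_t+\cR(\la y_t,\nu\ra)\,g,\qquad y_0=y .
\end{equation}
\end{proposition}

\begin{proof}
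Write $k=k_y$. Let $\lambda\in\cE$, $h=h_\lambda$ and $w>0$. Lemma \ref{lem:pos}
with $f=h$ and $a=-w$ says that
$\cS_t^*\lambda-w\int_0^t\nu_{t-s}h^w(s)\,ds\in\cE$. Pairing with $y$ gives
\begin{equation}\label{eq:lin}
\la\cS_ty,\lambda\ra\le w\,(k*h^w)(t).
\end{equation}
Taking $\lambda=\nu_\varepsilon$ and $\varepsilon\to0$ yields $k\le R^w*k$, that
is, $-k\in\cG$. The function $\ell(x)=-\cR(-x)$ is admissible, because
$\beta x-\frac c2x^2\le\ell(x)\le\beta x$. So $\psi=-\Phi(-k,\ell)$ solves
\eqref{eq:psi}.

Let $u_n=-k+K*\ell_n(u_n)$ be the approximations of $-\psi$. Return to a general
$\lambda\in\cE$ and take $w=n$. From $h=h^w+wK*h^w$ we get
\[
h*\ell_n(u_n)=h^w*\big(\ell_n(u_n)+nu_n\big)+w\,k*h^w
\ge\la\cS_\cdot\,y,\lambda\ra .
\]
Here we used \eqref{eq:lin} and $\ell_n(x)+nx\ge\ell(0)=0$ for $x\ge0$. In the
limit, $\la y_t,\lambda\ra=\la\cS_ty,\lambda\ra+(h*\cR(\psi))(t)\le0$. Hence
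$y_t\in\cE_*$.

Next, for $t>0$,
\begin{equation}\label{eq:ynu}
\la y_t,\nu_\varepsilon\ra=k(t+\varepsilon)
+\int_0^tK(t+\varepsilon-s)\cR(\psi_s)\,ds .
\end{equation}
This tends to $\psi_t$ as $\varepsilon\to0$, since $K\in\cC$ and $\cR(\psi)$ is
integrable on $(0,t/2)$ and bounded on $(t/2,t)$.

For uniqueness use $|\cR(z)-\cR(z')|\le C(1+|z|+|z'|)|z-z'|$ on $\R_-$. If two
solutions agree up to time $t$, their difference $d$ satisfies
$\|d\|\le C'\|K\|_{L^2[0,\delta]}\|d\|$ in $L^2[t,t+\delta]$ for $\delta\le1$,
by the inequalities of Young and Cauchy--Schwarz. So they agree beyond $t$.
\end{proof}

Let $\lambda_0\in\cE$. A \emph{weakly mild solution} of \eqref{eq:SPDE} is a
family of random variables
\begin{equation}\label{eq:mild}
\lambda_t(y)=\la y,\cS_t^*\lambda_0\ra+\int_0^t\la y,\cS^*_{t-s}\nu\ra\,dX_s,
\qquad y\in Y,\ t\ge0,
\end{equation}
where $X$ has the form \eqref{eq:X} with $V_t=\lambda_t(g)$. It is
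\emph{$\cE$-valued} if there are maps $\lambda_t:\Omega\to\cE$ with
$\la y,\lambda_t\ra=\lambda_t(y)$ a.s.\ for every $y$. We can now state the main
theorem, whose parts are numbered as in \cite[Theorem 4.17]{CT}.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}
\item The solutions in \textup{(ii)} are $\cE$-valued and form a Markov process
with a generalized Feller semigroup on $\cB^\rho(\cE)$ if and only if, for every
$T$, there is $C$ such that
\begin{equation}\label{eq:B}\tag{B}
\E\Big[\max_{y\in I}\lambda_t(y)^2\Big]\le C\rho(\lambda_0)
\end{equation}
for all $t\le T$, $\lambda_0\in\cE$ and finite subsets $I$ of the unit ball of
$Y$. In this case $f_y=\exp\la y,\cdot\ra$ lies in the domain of the generator
$A$ for every $y\in\cD\cap\cE_*$, and
\begin{equation}\label{eq:gen}
Af_y(\lambda)=f_y(\lambda)\big(\la\cA y,\lambda\ra
+\cR(\la y,\nu\ra)\la g,\lambda\ra\big).
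\end{equation}
\item For every $\lambda_0\in\cE$ there is a weakly mild solution on some
stochastic basis, and it is unique in law. It satisfies $\lambda_t(y)\le0$ a.s.\
for $y\in\cE_*$. For every $y\in Y$ the process $\lambda_t(y)$ is
$L^2$-continuous. It has a c\`ag version in each of the following cases:
\begin{itemize}
\item[(a)] $k_y$ has bounded variation on bounded intervals, as it does for
$y\in\cD$;
\item[(b)] $\sigma=0$ and $m$ is finite;
\item[(c)] $m=0$ and $t\mapsto k_y(t-\cdot)\in L^2(\R_+)$ is locally H\"older
continuous.
\end{itemize}
\item For every $y_0\in\cE_*$, equation \eqref{eq:ric} has a global mild
solution in $\cE_*$, and
\[
\E\big[\exp(\lambda_t(y_0))\big]=\exp\la y_t,\lambda_0\ra .
\]
\item The process $V_t=\lambda_t(g)$ is a nonnegative weak solution of
\eqref{eq:V} with $h=h_{\lambda_0}$. It has a c\`ag version if one of
\textup{(a)--(c)} holds for $y=g$.
\item The solution of \eqref{eq:V} is unique in law. For $\theta\le0$,
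\[
\E[\exp(\theta V_t)]=\exp\Big(\theta h(t)+\int_0^th(t-s)\cR(\psi_s)\,ds\Big),
\]
where $\psi_t=\la y_t,\nu\ra$, with $y_0=\theta g$, solves
$\psi=\theta K+K*\cR(\psi)$ on $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The statement in \cite{CT} has neither condition \eqref{eq:B} nor the restriction
to cases (a)--(c). Section \ref{sec:ex} shows that neither can simply be omitted,
and that \eqref{eq:B} is automatic on Hilbert spaces. We do not claim that
(a)--(c) are the only cases in which c\`ag versions exist.
\end{remark}

\begin{proof}
\emph{Existence and uniqueness.} A weakly mild solution is the same thing as a
solution $(X,V)$ with input $h_{\lambda_0}$, with $\lambda_t(y)$ defined by
\eqref{eq:mild}. By Proposition \ref{prop:sol} it exists and the law of $X$ is
unique. By \eqref{eq:L2}, $\lambda_t(y)$ is $L^2$-continuous in $t$, and the
integral in \eqref{eq:mild} is an $L^2$ limit of integrals of step functions. So
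the law of $X$ determines the joint law of all $\lambda_t(y)$, and in particular
that of $V$.

\emph{Transform formulas and cone constraints.} Fix $T$ and $y\in\cE_*$, and
take $\psi$ and $y_t$ from Proposition \ref{prop:ric}. Write
$r(q)=\cR(\psi_{T-q})$. For $s<t\le T$, equations \eqref{eq:psi}, \eqref{eq:yt}
and \eqref{eq:ynu} give
\begin{align*}
\la y_{T-t},\cS_t^*\lambda_0\ra&=\la y_T,\lambda_0\ra
-\int_0^th_{\lambda_0}(q)\,r(q)\,dq,\\
\la y_{T-t},\nu_{t-s}\ra&=\psi_{T-s}-\int_s^tK(q-s)\,r(q)\,dq .
\end{align*}
Insert these into \eqref{eq:mild}. Stochastic Fubini applies with
$\pi(dq)=|r(q)|\,dq$, because $\int K(q-\cdot)^2\pi(dq)\in L^1[0,T]$. Together
with \eqref{eq:V} it yields
\[
\lambda_t(y_{T-t})=U_t:=\la y_T,\lambda_0\ra+\int_0^t\psi_{T-s}\,dX_s
-\int_0^t\cR(\psi_{T-s})V_s\,ds .
\]
Since $\psi\le0$, It\^o's formula shows that $e^U$ is a local martingale. It is
positive, hence a supermartingale, so
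\[
\E[\exp(\lambda_T(y))]\le\exp\la y_T,\lambda_0\ra\le1 .
\]
This holds for all positive multiples of $y$, which forces $\lambda_T(y)\le0$
a.s. As $T$ and $y\in\cE_*$ were arbitrary, also $U_t=\lambda_t(y_{T-t})\le0$.
So $e^U$ is bounded and therefore a martingale. This proves (iii). The choice
$y=\theta g$ gives the formula in (v).

\emph{Paths.} Write $k=k_y$. Only the integral in \eqref{eq:mild} needs
attention. In case (a) it equals a.s.
\[
k(0+)X_{t-}+\int_0^tX_{t-s}\,dk(s),
\]
and the last term is continuous because $dk$ has no atoms. In case (b) it equals
a.s.
\[
\sum_{s<t}k(t-s)\Delta X_s+\Big(\beta-\int\xi\,m(d\xi)\Big)(k*V)(t).
\]
The sum is locally finite and left continuous, and $k*V$ is continuous because
$k,V\in L^2_{\rm loc}$. In case (c), the inequalities of
Burkholder--Davis--Gundy and Minkowski give
\[
\Big\|\int_0^T\varphi\,dM\Big\|_{L^{2p}(\Omega)}\le C_p\|\varphi\|_{L^2}
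\operatorname*{ess\,sup}_{s\le T}\|V_s\|_{L^p(\Omega)}^{1/2},\qquad p\ge1 .
\]
By \eqref{eq:VF}, a bound on the $p$-th moments of $V$ thus implies one on the
$2p$-th moments. By induction,
\begin{equation}\label{eq:Lp}
\Big\|\int_0^T\varphi\,dX\Big\|_{L^p(\Omega)}\le C_{p,\lambda_0}\|\varphi\|_{L^2}
\quad\text{for all }p<\infty,
\end{equation}
and Kolmogorov's criterion gives a continuous version. This completes (ii)--(v).

\emph{Necessity of \eqref{eq:B}.} The function
$f=N\wedge\max_{y\in I}\la y,\cdot\ra^2$ is bounded and continuous with
$\|f\|_\rho\le1$. For a generalized Feller semigroup we get
$\E[f(\lambda_t)]\le\sup_{s\le T}\|P_s\|\,\rho(\lambda_0)$. Let $N\to\infty$.

\emph{Values in $\cE$.} From now on assume \eqref{eq:B}. Then
$\Xi_t=\operatorname*{ess\,sup}_{\|y\|\le1}|\lambda_t(y)|$ satisfies
$\E[\Xi_t^2]\le C\rho(\lambda_0)$. Take finite $\sigma$-algebras $\mathcal P_n$
increasing to $\sigma(X_s,\,s\le t)$. On each atom of positive probability,
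$y\mapsto\E[\lambda_t(y)\,|\,\mathcal P_n]$ is an element of $Y^*$ of norm at
most $\E[\Xi_t\,|\,\mathcal P_n]$. For almost every $\omega$ this sequence is
bounded, and we let $\lambda_t(\omega)$ be a weak-$*$ cluster point. By
martingale convergence, $\|\lambda_t\|\le\Xi_t$ a.s., and
$\la y,\lambda_t\ra=\lambda_t(y)$ a.s.\ for every $y$. By (ii) and
\eqref{eq:count}, $\lambda_t\in\cE$ outside a null set, on which we put
$\lambda_t=0$.

\emph{The generalized Feller property.} Put
$P_tf(\lambda_0)=\E[f(\lambda_t)]$. For $f\in\cB^\rho(\cE)$ the integrand is
measurable, as $f$ is a pointwise limit of cylinder functions. The operators
$P_t$ are positive, and $\|P_tf\|_\rho\le(1+C)\|f\|_\rho$ for $t\le T$. It
therefore suffices to check the remaining properties for cylinder functions $f$.

The set $\{\cS_sg\,|\,s\le T\}$ is compact in $Y$. So $\lambda\mapsto h_\lambda$
is weak-$*$-continuous on balls, with values in $C(\R_+)$. By \eqref{eq:mild} and
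Proposition \ref{prop:sol}(iii), the bounded function $P_tf$ is continuous on
balls, and hence lies in $\cB^\rho(\cE)$. The $L^2$-continuity in (ii) gives
$P_tf\to f$ pointwise as $t\to0$.

For the Markov property let $X'=X_{t+\cdot}-X_t$. Splitting the integral in
\eqref{eq:mild} gives
\[
\lambda_{t+s}(y)=\la y,\cS_s^*\lambda_t\ra+\int_0^sk_y(s-q)\,dX'_q .
\]
For $y=g$ this says that $(X',V_{t+\cdot})$ is a solution in the filtration
$(\cF_{t+s})_{s\ge0}$ with input $h_{\lambda_t}$. Proposition \ref{prop:sol}(ii)
identifies the conditional law of $X'$ given $\cF_t$. Approximating each $k_y$ by
step functions and using \eqref{eq:L2}, we obtain
$\E[f(\lambda_{t+s})\,|\,\cF_t]=P_sf(\lambda_t)$. In particular
$P_{t+s}=P_tP_s$.

\emph{The generator.} Let $y\in\cD\cap\cE_*$, so that
$\la y,\nu\ra=k_y(0+)\le0$. Let $G$ be the right side of \eqref{eq:gen}. It is
continuous and of linear growth, so $G\in\cB^\rho(\cE)$. By \eqref{eq:kD} and
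stochastic Fubini,
\[
\lambda_t(y)=\la y,\lambda_0\ra+\int_0^t\lambda_s(\cA y)\,ds+\la y,\nu\ra X_t .
\]
By It\^o's formula, $f_y(\lambda_t)-\int_0^tG(\lambda_s)\,ds$ is a local
martingale. On $[0,T]$ it is dominated by the integrable variable
$1+\int_0^T|G(\lambda_s)|\,ds$. Hence $P_tf_y-f_y=\int_0^tP_sG\,ds$, and strong
continuity gives $Af_y=G$.
\end{proof}

\section{Concrete specifications and counterexamples}\label{sec:ex}

We first verify \eqref{eq:B} for the usual lifts. We then show that both changes
to the statement of \cite{CT} are needed.

\subsection{Lifts to forward curves and to measures}

\begin{proposition}
Suppose that $\nu_s=J\eta_s$, where $\mathcal H$ is a Hilbert space,
$J:\mathcal H\to Y^*$ is bounded and linear, and
$\eta\in L^2_{\rm loc}(\R_+;\mathcal H)$. Then \eqref{eq:B} holds.
\end{proposition}

\begin{proof}
We have
$\lambda_t(y)=\la y,\cS_t^*\lambda_0+J\int_0^t\eta_{t-s}\,dX_s\ra$. Apply
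\eqref{eq:L2}.
\end{proof}

If $Y$ is a Hilbert space, as for the forward curve lift of
\cite[Section 5.2]{CT}, take for $J$ the identity. If $Y^*$ is a space of
measures with the total variation norm and $\nu_s(dx)=e^{-sx}\nu(dx)$, it
suffices that
\[
\int(1+x)^{-1/2}\,|\nu|(dx)<\infty .
\]
Indeed, take $\mathcal H=L^2((1+x)^{1/2}|\nu|(dx))$, $\eta_s(x)=e^{-sx}$ and
$J\eta=\eta\,\nu$, which is bounded by the Cauchy--Schwarz inequality. This covers
the fractional kernels $t^{\alpha-1}/\Gamma(\alpha)$ with
$\alpha\in(\frac12,1)$, for which $\nu$ is a multiple of $x^{-\alpha}dx$.

\subsection{A lift that leaves $Y^*$}\label{sec:ex1}

In both counterexamples $Y$ is a sequence space, $\cS_t$ multiplies the $j$-th
coordinate by $e^{-x_jt}$, and $Z=\{y\in Y\,|\,(x_jy(j))_j\in Y\}$ carries the
graph norm. All conditions on spaces and semigroups in
\cite[Assumption 4.2]{CT} then hold. The first example rests on the known fact
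that square integrable Banach space valued functions need not be stochastically
integrable, see \cite{NW}.

Let $Y=c_0$ and $Y^*=\ell^1$, with unit vectors $e_0,e_1,\dots$. Put $g=e_0$,
$x_0=0$ and $\nu(0)=1$, and for $j\ge1$ put $x_j=4^j$ and $\nu(j)=2^j/j$. Then
$\nu\in Z^*$, $\nu_t\in\ell^1$ for $t>0$, and
\[
\int_0^\infty\Big(\sum_{j\ge1}\nu(j)e^{-4^jt}\Big)^2dt
=\sum_{i,j\ge1}\frac{2^{i+j}}{ij\,(4^i+4^j)}
\le\sum_{i,j\ge1}\frac{2^{-|i-j|}}{ij}<\infty .
\]
Moreover $K=1$, and $\cE=\{\lambda\,|\,\la e_0,\lambda\ra\ge0\}$ contains every
$\nu_t$. So all hypotheses of \cite[Theorem 4.17]{CT} hold.

Take $\beta=0$, $\sigma=1$, $m=0$ and $\lambda_0=e_0$, so that $\E[V_s]=1$. For
$j\ge1$, formula \eqref{eq:mild} gives $\lambda_1(e_j)=\zeta_j/j$ with
\[
\zeta_j=2^j\int_0^1e^{-4^j(1-s)}\,dX_s .
\]
By It\^o's isometry $\frac14\le\E[\zeta_j^2]\le\frac12$, and
$\sup_j\E[\zeta_j^4]<\infty$ by \eqref{eq:Lp}. H\"older's inequality then gives
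$\E|\zeta_j|\ge\delta$ for some $\delta>0$. The sums
$\Sigma_N=\sum_{j=1}^N|\zeta_j|/j$ satisfy
\[
\E[\Sigma_N]\ge\delta\sum_{j=1}^N\frac1j\ge\delta\,\E[\Sigma_N^2]^{1/2}.
\]
By the Paley--Zygmund inequality, $\Sigma_N\ge\frac12\E[\Sigma_N]$ with
probability at least $\delta^2/4$. Since $\E[\Sigma_N]\to\infty$, we have
$\sum_j|\lambda_1(e_j)|=\infty$ with positive probability. Hence no
$\ell^1$-valued process satisfies \eqref{eq:mild}.

\subsection{A Volterra process without a c\`ag version}\label{sec:ex2}

The mechanism here is known for L\'evy driven moving averages, see \cite{Ro}. A
gap in the general path regularity statement of \cite{CT} was already noted in
\cite{CMT}.

Let $Y=\ell^2$, and put $x_j=j^2$, $g(j)=1/j$ and $\nu(j)=1$ for $j\ge1$. Then
$\nu\in Z^*$ and $\int_0^\infty\|\nu_t\|^2dt=\sum_j1/(2j^2)<\infty$. The kernel
$K(t)=\sum_je^{-j^2t}/j$ is completely monotone with $K(0+)=\infty$. Locally
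integrable completely monotone kernels have nonnegative resolvents
\cite[Theorem 5.3.1]{GLS}, so $K\in\cG$. Lemma \ref{lem:pos} with $a=0$ gives
$K(t+\cdot)\in\cG$, that is, $\nu_t\in\cE$. So all hypotheses of
\cite[Theorem 4.17]{CT} hold, and so does \eqref{eq:B}.

Take $\sigma=0$, $m(d\xi)=\xi^{-1}e^{-\xi}d\xi$ and $\beta=1$, so that $L$ is a
gamma subordinator, and let $\lambda_0=\nu_1$. By uniqueness in law we may assume
$X=L\circ\Lambda$. This process is nondecreasing, so $V_t\ge K(1+t)>0$. Thus
$\Lambda$ is continuous and strictly increasing, and the jump times of $X$ are
dense. For any version of $V$ we have, almost surely,
\[
V_t\ge K(t-s)\,\Delta X_s\qquad\text{for all rational }t\text{ and all }s<t .
\]
Since $K(0+)=\infty$, almost every path is unbounded on every interval. It is
therefore left continuous at no positive time.

\end{document}
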